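\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}

\newcommand{\I}{\textup{I}}
\newcommand{\II}{\textup{II}}

\newcommand{\rmg}{G^*_{\mathrm{fin}}(\sO,\sO)}
\newcommand{\mg}{G_{\mathrm{fin}}(\sO,\sO)}
\newcommand{\krbg}[1]{G_{#1}(\sO,\sO)}
\newcommand{\rbg}{G_1(\sO,\sO)}

\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\lh}{\operatorname{lh}}
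\newcommand{\up}{\mathord{\uparrow}}

\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\actwo}{\mathsf{AC}(\mathrm{WO},2)}
\newcommand{\acfin}{\mathsf{AC}(\mathrm{WO},\mathrm{fin})}

\title[The Rothberger and restricted Menger games]{Equivalence of the Rothberger and Restricted Menger Games for Arbitrary Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Rothberger game, the $k$-Rothberger games and the restricted Menger game are equivalent on every topological space. This removes the Hausdorff hypothesis from a theorem of Crone, Fishman, Hiers and Jackson and solves a problem of Aurichi, Bella and Dias. We also determine how much choice is involved. Over $\zf+\dc$, the Rothberger and $2$-Rothberger games are equivalent on all spaces if and only if every well-ordered family of pairs has a choice function. The equivalence can therefore fail in $\zf$, but it holds in $L(\R)$ under determinacy. Finally, for Markov strategies of the second player, the game with $f(n)$ selections in round $n$ is equivalent to the Rothberger game on all spaces exactly when $f$ is bounded.
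\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Throughout, $X$ is a nonempty space on which no separation axiom is imposed, $\sT$ is its topology, and $\sO$ is the set of its open covers. Our games have $\omega$ rounds. In round $n$ player \I{} offers a cover $\sU_n\in\sO$, and player \II{} selects a nonempty finite subset of $\sU_n$. The run goes to \II{} if the selected sets together cover $X$, and to \I{} otherwise. The games differ in the number of sets that may be selected. In the {\em Menger game} $\mg$ there is no limit. In the {\em Rothberger game} $\rbg$ the limit is one set per round, in the {\em $k$-Rothberger game} $\krbg{k}$ it is $k$, and in $\krbg{f}$, where $f\colon\omega\to\omega\setminus\{0\}$, it is $f(n)$ in round $n$. In the {\em restricted Menger game} $\rmg$ of \cite{CFHJ}, player \II{} sets his own limit in each round, but has to do so before he sees the cover. We say that a player {\em wins} a game if that player has a winning strategy, and that two games are {\em equivalent} if each player wins both or neither. Directly from the rules,
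\begin{equation}\label{eq:chain}
\begin{split}
\II \text{ wins } \rbg &\Rightarrow \II \text{ wins } \krbg{f}\\
&\Rightarrow \II \text{ wins } \rmg \Rightarrow \II \text{ wins } \mg,
\end{split}
\end{equation}
and for player \I{} the arrows point the other way. The real line shows that the last implication cannot be reversed.

Aurichi, Bella and Dias \cite[Problem~4.5]{ABD} asked whether $\rbg$ and $\krbg{2}$ are always equivalent. Crone, Fishman, Hiers and Jackson \cite{CFHJ} proved that on a Hausdorff space even $\rbg$ and $\rmg$ are equivalent; see also \cite{AD}, which builds on their theorem. They asked whether the hypothesis can be lowered to $T_1$ or omitted, whether a counterexample is consistent with $\zfc$ or with $\zf$, and what happens in models of determinacy \cite[Section~3]{CFHJ}.

Our main result, Theorem~\ref{mt}, is that $\rbg$ and $\rmg$ are equivalent on every space. The difficulty lies with player \II, since the half concerning \I{} was obtained in \cite{CFHJ} without separation axioms. The argument of \cite{CFHJ} extracts finite sets of points from a strategy for \II{} by intersecting closures, and this is where the Hausdorff property enters. We extract no points. Instead we show that a single move of the given strategy can be imitated by finitely many rounds of the Rothberger game, using the determinacy of open games \cite{GS}.

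This yields more than the equivalence. The space $X$ has the {\em Rothberger property} if from any sequence of open covers one can take one member of each so as to cover $X$. By Pawlikowski's theorem \cite{Paw}, this holds if and only if \I{} does not win $\rbg$. Theorem~\ref{thm:menger} says that \II{} wins the Rothberger game exactly when he wins the Menger game and $X$ has the Rothberger property. For $T_3$ spaces one can also approach this through Telg\'arsky's duality between the Menger and compact-open games \cite{Tel}, but that route depends on regularity.

Section~\ref{sec:zf} treats the questions about $\zf$. Over $\zf$ with the axiom of dependent choices $\dc$, the equivalence of $\rbg$ and $\krbg{2}$ on all spaces turns out to be the axiom of choice for well-ordered families of pairs. The only obstruction is that the two sets selected by \II{} come in no particular order: if he is required to list his selections, then Theorem~\ref{mt} is provable in $\zf+\dc$, and its half concerning \II{} is provable in $\zf$. In Section~\ref{sec:markov} we turn to Markov strategies. These need a different argument, and here the dividing line falls between bounded and unbounded $f$.

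\section{Equivalence of the Games for Arbitrary Spaces} \label{sec:mt}

Round $n$ of $\rmg$ consists of three moves. Player \II{} announces an integer $k_n\geq 1$, player \I{} offers $\sU_n\in\sO$, and \II{} selects $\sF_n\subseteq\sU_n$ with $1\leq|\sF_n|\leq k_n$. If $\tau$ is a strategy for \II{} in this game or in $\mg$, we write $\tau(\sU_0,\dots,\sU_n)$ for the family that $\tau$ selects in round $n$ when \I{} has offered $\sU_0,\dots,\sU_n$. We work in $\zfc$, except in statements labelled with a weaker theory.

\begin{theorem} \label{mt}
On every topological space $X$, the games $\rmg$ and $\rbg$ are equivalent.
\end{theorem}

The half concerning \II{} will follow from a stronger statement.

\begin{theorem} \label{thm:menger}
For every topological space $X$, the following are equivalent.
\begin{enumerate}
\item Player \II{} wins $\rbg$.
\item Player \II{} wins $\mg$, and player \I{} does not win $\rbg$.
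\item Player \II{} wins $\mg$, and $X$ has the Rothberger property.
\end{enumerate}
\end{theorem}

We use the usual rank analysis of an open game, which requires no choice. Let $\sG\subseteq\sT$ be {\em upward closed}, meaning that open supersets of members of $\sG$ are in $\sG$. Put $\sG^0=\sG$, take unions at limit ordinals, and let
\[
\sG^{\alpha+1}=\sG^\alpha\cup\{W\in\sT : \text{every $\sU\in\sO$ has a member $U$ with } W\cup U\in\sG^\alpha\}.
\]
These families are upward closed, and they increase to a final value $\sG^\infty$. The {\em rank} of $W\in\sG^\infty$ is the least $\alpha$ with $W\in\sG^\alpha$. We need two facts.
\begin{enumerate}
\item[(R1)] If $W\in\sG^\infty\setminus\sG$, then every open cover has a member $U$ such that $W\cup U$ has smaller rank than $W$.
\item[(R2)] If $W\in\sT\setminus\sG^\infty$, then $\{U\in\sT : W\cup U\notin\sG^\infty\}$ is an open cover.
\end{enumerate}
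The first is immediate. For the second, since the hierarchy has stabilized without admitting $W$, some open cover is contained in the family in question.

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
Clearly (1) implies (2), and (2) is equivalent to (3) by Pawlikowski's theorem. Assume (2), and let $\tau$ be a winning strategy for \II{} in $\mg$. For $s\in\sO^{<\omega}$ consider the upward closed family
\[
\sG_s=\Bigl\{W\in\sT : \bigcup\tau(s\conc\sV)\subseteq W \text{ for some } \sV\in\sO\Bigr\}.
\]

We claim that $\emptyset\in\sG_s^\infty$. If not, then by (R2) player \I{} has a strategy in $\rbg$ which keeps the union of the sets selected so far outside $\sG_s^\infty$: when this union is $W$, she offers $\{U\in\sT : W\cup U\notin\sG_s^\infty\}$. This strategy is not winning, so in some run consistent with it the selected sets form a cover $\sV=\{U_n : n\in\omega\}$. But $\tau(s\conc\sV)$ is a finite subset of $\sV$. Hence $U_0\cup\dots\cup U_n\in\sG_s$ for some $n$, a contradiction.

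Player \II{} now plays $\rbg$ in consecutive blocks of rounds. He enters block $i$ with a sequence $s=(\sV_0,\dots,\sV_{i-1})$ of open covers, empty when $i=0$. Let $W$ denote the union of the sets he has selected within the current block. Initially $W=\emptyset$, so $W\in\sG_s^\infty$ throughout the block. From each cover offered he selects a set $U$ for which the rank of $W\cup U$ with respect to $\sG_s$ is least. By (R1) the rank of $W$ drops in every round until it is $0$. So after finitely many rounds we have $W\in\sG_s$, and the block ends with the first round after which this holds. Player \II{} then chooses $\sV_i\in\sO$ with $\bigcup\tau(s\conc\sV_i)\subseteq W$ and begins the next block.

In any run, the sets selected by \II{} in block $i$ cover $\bigcup\tau(\sV_0,\dots,\sV_i)$. As $\tau$ is winning, the latter sets cover $X$. Thus the strategy just described is winning.
\end{proof}

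For player \I{} we replace the appeal to Pawlikowski's theorem made in \cite{CFHJ} by an explicit construction, which we shall need again when choice is unavailable. A {\em covering tree} is a family $(U_t)_{t\in\omega^{<\omega}}$ of open sets such that $U_\emptyset=\emptyset$ and $\bigcup_j U_{t\conc j}=X$ for every $t$. For a finite or infinite sequence $b$ of natural numbers, let $U[b]$ be the union of the sets $U_t$ over all finite initial segments $t\subseteq b$. We write $\lh(t)$ for the length of $t$.

\begin{lemma}[$\zf$] \label{lem:tree}
From a covering tree $(U_t)$ one can define a strategy for \I{} in $\rmg$, and from each run consistent with it a branch $b\in\omega^\omega$, so that every set selected in the run is contained in $U[b]$.
\end{lemma}

\begin{proof}
Define families $\sV(t,k)$ by recursion on $k$, for all $t$ at once. Let $\sV(t,0)=\{X\}$ and
\[
\sV(t,k+1)=\{U_{t\conc j}\cap V_0\cap\dots\cap V_j : j\in\omega,\ V_i\in\sV(t\conc i,k)\text{ for all } i\leq j\}.
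\]
By induction, each $\sV(t,k)$ is an open cover.

We claim that if $\sF\subseteq\sV(t,k)$ and $|\sF|\leq k$, then $\bigcup\sF\subseteq U[u]$ for some $u\supseteq t$ of length $\lh(t)+k$. This is trivial if $\sF$ is empty, and in particular if $k=0$. Let $\sF\subseteq\sV(t,k+1)$ be nonempty with at most $k+1$ members. Write each member in the displayed form, and take one whose index $j$ is least. It is contained in $U_{t\conc j}$. Each of the at most $k$ others has index at least $j$, so is contained in a member of $\sV(t\conc j,k)$. The induction hypothesis at $t\conc j$ gives the required $u$.

Player \I{} starts with $t_0=\emptyset$. When \II{} announces $k_n$, she offers $\sV(t_n,k_n)$. When he selects $\sF_n$, she lets $t_{n+1}$ be the lexicographically least extension of $t_n$ of length $\lh(t_n)+k_n$ with $\bigcup\sF_n\subseteq U[t_{n+1}]$. Then $b=\bigcup_n t_n$ is as required.
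\end{proof}

\begin{lemma}[$\zf+\dc$] \label{lem:I}
If \I{} wins $\rbg$, then \I{} wins $\rmg$.
\end{lemma}

\begin{proof}
If some open cover has no countable subcover, \I{} wins $\rmg$ by offering it in every round. Otherwise, let $\sigma$ be a winning strategy for \I{} in $\rbg$. Using $\dc$, build a covering tree one level at a time, letting $(U_{t\conc j})_{j\in\omega}$ enumerate a countable subcover of the cover that $\sigma$ offers after the selections $U_{t\res 1},\dots,U_{t\res\lh(t)}$. Every branch $b$ then describes a run consistent with $\sigma$, so $U[b]\neq X$. The strategy given by Lemma~\ref{lem:tree} is therefore winning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
By \eqref{eq:chain} and Lemma~\ref{lem:I}, it remains to consider the case in which \II{} wins $\rmg$. He then wins $\mg$. Moreover \I{} does not win $\rmg$, so by Lemma~\ref{lem:I} she does not win $\rbg$. By Theorem~\ref{thm:menger}, \II{} wins $\rbg$.
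\end{proof}

Together with \eqref{eq:chain}, this settles the problem from \cite{ABD}.

\begin{corollary}
On every space, all the games $\krbg{f}$, and in particular all the games $\krbg{k}$, are equivalent to $\rbg$.
\end{corollary}

Theorem~\ref{thm:menger} can also be read as a determinacy result.

\begin{corollary}
If \II{} wins the Menger game on $X$, then the Rothberger game on $X$ is determined.
\end{corollary}

\section{Equivalence without the Axiom of Choice} \label{sec:zf}

As in \cite{CFHJ}, a selection in our games is a finite {\em set}. In the {\em ordered version} of a game, \II{} instead plays a finite sequence of members of the cover, with the same bound on its length. The distinction disappears in $\zfc$, and it is always immaterial for $\rbg$. The implications \eqref{eq:chain}, their counterparts for \I, and Lemmas~\ref{lem:tree} and~\ref{lem:I} apply to both versions.

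Let $\acfin$ be the statement that every family of nonempty finite sets indexed by an ordinal has a choice function, and let $\actwo$ be its restriction to two-element sets.

\begin{theorem}[$\zf$] \label{thm:zf}
Each of the following implies that \II{} wins $\rbg$ on $X$.
\begin{enumerate}
\item Player \II{} wins the ordered version of $\rmg$ on $X$.
\item Player \II{} wins $\rmg$ on $X$, and $\acfin$ holds.
\item Player \II{} wins $\krbg{2}$ on $X$, and $\actwo$ holds.
\end{enumerate}
If $\actwo$ fails, then there is a compact $T_0$ space on which \II{} wins $\krbg{2}$ but does not win $\rbg$.
\end{theorem}

The strategy in the proof of Theorem~\ref{thm:menger} chooses an open set in every round and an open cover at the end of every block. We shall use the given winning strategy to make both choices. Call $\sB\subseteq\sT$ {\em sufficient} if $\sU\cap\sB$ is a cover for every $\sU\in\sO$. Given a strategy $\tau$ for \II, the {\em constant run} of $\sU$ is the run in which \I{} always offers $\sU$ and \II{} follows $\tau$.

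\begin{lemma}[$\zf$] \label{lem:suff}
Under each of the hypotheses \textup{(1)--(3)} of Theorem~\ref{thm:zf}, there is a well-orderable sufficient family.
\end{lemma}

\begin{proof}
Let $\tau$ be a winning strategy for \II{} in the relevant game. We define finite sets $P_\alpha\subseteq\sT$ by recursion, starting with $P_0=\{\emptyset\}$. For $\alpha\geq1$ put
\[
\sB_\alpha=\bigcup_{\beta<\alpha}P_\beta,\qquad \sN_\alpha=\sT\setminus\sB_\alpha,\qquad
\sW_\alpha=\Bigl\{V\in\sT\setminus\{X\} : V\cup\bigcup\sN_\alpha=X\Bigr\}.
\]
If $\sW_\alpha$ is empty, we stop. Otherwise $\sW_\alpha$ meets $\sB_\alpha$. Indeed, if $\sN_\alpha$ covers $X$ then $\emptyset\in\sW_\alpha$, and if it does not, then every $V\in\sW_\alpha$ contains a point outside $\bigcup\sN_\alpha$ and so is not in $\sN_\alpha$. Let $\beta$ be least such that $P_\beta$ meets $\sW_\alpha$, and let $V_\alpha=\bigcap(P_\beta\cap\sW_\alpha)$. Since $\sW_\alpha$ is closed under intersections of two sets, $V_\alpha\in\sW_\alpha$. Thus $\{V_\alpha\}\cup\sN_\alpha$ is a cover and $V_\alpha\neq X$. In the constant run of this cover, $\tau$ must at some point select a member of $\sN_\alpha$. Let $P_\alpha$ consist of the sets selected in the first round in which it does so.

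The families $\sB_\alpha$ increase strictly, so by Hartogs' theorem the recursion stops at some $\theta$. If $\sU\in\sO$ and $V=\bigcup(\sU\cap\sB_\theta)$, then $V\cup\bigcup\sN_\theta=X$. As $\sW_\theta$ is empty, $V=X$. So $\sB_\theta$ is sufficient.

To well-order $\sB_\theta$ it is enough to have a sequence of enumerations of the sets $P_\alpha$. In case (1), $\tau$ supplies it. In case (2), apply $\acfin$ to the sets of repetition-free enumerations of the $P_\alpha$. In case (3), each $P_\alpha$ has at most two members, and $\actwo$ applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zf}]
Under each of (1)--(3), player \II{} has a winning strategy $\tau$ in $\rmg$. Fix also a sufficient family $\sB$ and a well-ordering of it. For $\sU\in\sO$, list the sets selected in the constant run of $\sU\cap\sB$, round by round and in the order of $\sB$ within each round. This defines an $\omega$-sequence $e(\sU)$ of members of $\sU$ which covers $X$.

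Next we associate a cover $\Phi(\sG)$ with every upward closed $\sG$ such that $\emptyset\notin\sG^\infty$. Define a covering tree by $U_\emptyset=\emptyset$ and
\[
(U_{t\conc j})_{j\in\omega}=e\bigl(\{U\in\sT : U[t]\cup U\notin\sG^\infty\}\bigr).
\]
Inductively $U[t]\notin\sG^\infty$, so by (R2) the argument of $e$ is indeed a cover. Play the strategy of Lemma~\ref{lem:tree} against $\tau$, and let $b$ be the resulting branch. Since $\tau$ is winning, $U[b]=X$. Therefore
\[
\Phi(\sG)=\{U[b\res n] : n\in\omega\}
\]
is an open cover, it is a chain under inclusion, and none of its members is in $\sG$.

Now fix $s\in\sO^{<\omega}$. We define covers $\sV_{s,\alpha}$ by recursion. Given $\sV_{s,\beta}$ for $\beta<\alpha$, let
\[
\sG_{s,\alpha}=\Bigl\{W\in\sT : \bigcup\tau(s\conc\sV_{s,\beta})\subseteq W\text{ for some }\beta<\alpha\Bigr\}.
\]
If $\emptyset\in\sG_{s,\alpha}^\infty$, we stop. Otherwise let $\sV_{s,\alpha}=\Phi(\sG_{s,\alpha})$. Because this cover is a chain, $\bigcup\tau(s\conc\sV_{s,\alpha})$ is one of its members, and hence lies in $\sG_{s,\alpha+1}\setminus\sG_{s,\alpha}$. So the recursion stops at some ordinal $\theta_s$. All of this is defined uniformly in $s$.

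Player \II{} can now follow the block strategy from the proof of Theorem~\ref{thm:menger}, with $\sG_{s,\theta_s}$ in place of $\sG_s$. When offered $\sU$, he selects the first member $U$ of the cover $\sU\cap\sB$ that minimizes the rank of $W\cup U$. By (R1), applied to $\sU\cap\sB$, every block ends. At its end he appends to $s$ the cover $\sV_{s,\beta}$ for the least $\beta<\theta_s$ with $\bigcup\tau(s\conc\sV_{s,\beta})\subseteq W$. No choices remain, and the strategy is winning as before.

For the last assertion, let $(P_\alpha)_{\alpha<\theta}$ be a family of two-element sets without a choice function. Replacing $P_\alpha$ by $\{\alpha\}\times P_\alpha$, we may take the sets to be disjoint. Let $Z$ be their union. Call $S\subseteq Z$ {\em final} if $P_\beta\subseteq S$ whenever $S$ meets some $P_\alpha$ with $\alpha<\beta$. Unions and intersections of final sets are final. Let $X=Z\cup\{p,q\}$, where $p,q$ are two new points, and take as open sets
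\[
S \quad\text{and}\quad S\cup\{p\} \quad(S\text{ final}),\qquad Z\cup\{q\},\qquad X.
\]
This is a $T_0$ topology. Any neighborhood of $p$ and any neighborhood of $q$ together cover $X$, so $X$ is compact.

Player \II{} wins $\krbg{2}$ as follows. In round $0$ he selects the members of the cover that contain $q$, of which there are at most two. In each later round he selects neighborhoods of $p$. If the cover contains $X$, he takes $X$, and failing that he takes $\{p\}$ if it is available. In the remaining case, let $\alpha$ be least such that $P_\alpha$ meets a member of the cover containing $p$. The members that contain $p$ and meet $P_\alpha$ are determined by their intersections with $P_\alpha$. He selects those for which this intersection has the least size, and there are at most two of them.

Suppose that \II{} also had a winning strategy in $\rbg$. For $\alpha<\theta$, consider the constant run of the cover
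\[
\{Z\cup\{q\}\}\cup\Bigl\{\{p,a\}\cup\bigcup_{\alpha<\beta<\theta}P_\beta : a\in P_\alpha\Bigr\}.
\]
The first selected set containing $p$ singles out an element of $P_\alpha$. This defines a choice function, a contradiction.
\end{proof}

Combining Theorem~\ref{thm:zf} with Lemma~\ref{lem:I} gives the exact strength of the equivalence asked for in \cite{ABD}.

\begin{corollary}[$\zf+\dc$] \label{cor:dc}
The games $\rbg$ and $\krbg{2}$ are equivalent on all spaces if and only if $\actwo$ holds. The game $\rbg$ is equivalent on all spaces to the ordered version of $\rmg$, and under $\acfin$ to $\rmg$ itself.
\end{corollary}

In the second Cohen model, a countable family of pairs has no choice function \cite[Section~5.4]{Jech}. Hence the last part of Theorem~\ref{thm:zf} answers the consistency question of \cite{CFHJ}.

\begin{corollary}
If $\zf$ is consistent, then so is $\zf$ together with the existence of a compact $T_0$ space on which $\rbg$ and $\krbg{2}$ are not equivalent.
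\end{corollary}

In the standard model of the axiom of determinacy $\ad$, no such space exists.

\begin{corollary}[$\zf+\ad+V=L(\R)$]
The games $\rbg$, $\krbg{f}$ and $\rmg$ are equivalent on every space.
\end{corollary}

\begin{proof}
Under these hypotheses $\dc$ holds \cite{Kec}, and every set is either well-orderable or admits an injection from $\R$ \cite{CK}. If $\R$ injected into a well-ordered union of finite sets, then the usual order on the finite pieces would yield a well-ordering of $\R$, contrary to $\ad$. So every such union is well-orderable. Thus $\acfin$ holds, and Corollary~\ref{cor:dc} applies.
\end{proof}

\section{Equivalence for Markov Strategies} \label{sec:markov}

We return to $\zfc$. A strategy for \II{} is {\em Markov} if its selection $\tau(\sU,n)$ depends only on the current cover $\sU$ and the number $n$ of the round. The block strategy of Section~\ref{sec:mt} is far from Markov, so it is natural to ask which of the equivalences survive for such strategies.

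\begin{theorem} \label{thm:markov}
Let $f\colon\omega\to\omega\setminus\{0\}$. If $f$ is bounded, then on every space \II{} has a winning Markov strategy in $\krbg{f}$ if and only if he has one in $\rbg$. If $f$ is unbounded, there is a $T_0$ space on which he has one in $\krbg{f}$ but not in $\rbg$.
\end{theorem}

Call $A\subseteq X$ {\em $k$-small} if every open cover of $X$ has a subfamily of size at most $k$ that covers $A$. For $p\in X$ let $\up p=\{x : p\in\cl{x}\}$, the intersection of the open neighborhoods of $p$. A set is $1$-small exactly when it is contained in some $\up p$, since otherwise the open sets that do not contain it form a cover. The following lemma adapts Clontz's characterization of Markov strategies in the Menger game \cite{Clo}. For the Rothberger game, see also \cite{CCH}.

\begin{lemma} \label{lem:small}
Player \II{} has a winning Markov strategy in $\krbg{f}$ if and only if $X=\bigcup_n A_n$, where each $A_n$ is $f(n)$-small.
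\end{lemma}

\begin{proof}
Given the sets $A_n$, player \II{} covers $A_n$ in round $n$. Given a winning Markov strategy $\tau$, the set $A_n=\bigcap_{\sU\in\sO}\bigcup\tau(\sU,n)$ is $f(n)$-small. If a point $x$ were in no $A_n$, then \I{} would defeat $\tau$ by offering in round $n$ a cover $\sU$ with $x\notin\bigcup\tau(\sU,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Suppose first that $f\leq k$. Call a set {\em large} if it cannot be covered by countably many sets of the form $\up p$. By Lemma~\ref{lem:small}, it suffices to derive a contradiction from the assumption that $X$ is large and $X=\bigcup_n A_n$ with every $A_n$ $k$-small. Note that if a countable union is large, then so is one of its terms. Also, if $L$ is large and $E\subseteq X$ is finite, then $\cl{c}\cap E=\emptyset$ for some $c\in L$.

We first find a large set $B$ such that the closures of its points have the finite intersection property. Let $A$ be one of the $A_n$ which is large, and let $F\subseteq A$ be finite. Each $x\in X$ has the open neighborhood
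\[
N_x=X\setminus\bigcup\bigl\{\cl{a} : a\in F,\ x\notin\cl{a}\bigr\}.
\]
Some $k$ of these cover $A$, and $a\in F\cap N_x$ implies $x\in\cl{a}$. So $F$ can be colored with $k$ colors in such a way that the closures of the points of any one color have a common point. By compactness of $k^A$, there is a $k$-coloring of $A$ which has this property on every finite subset. Let $B$ be a large color class.

For $t=(c_0,\dots,c_{j-1})\in B^{j}$ put $C(t)=\bigcap_{i<j}\cl{c_i}$, with $C(\emptyset)=X$. For $t\in B^k$, let $m(t)$ be the least $m$ such that $C(t)$ meets $A_m$. For shorter $t$, by downward recursion on the length, let $m(t)$ be the least $m$ such that $\{c\in B : m(t\conc c)=m\}$ is large. Now put $m=m(\emptyset)$ and
\[
S=\{t\in B^{\leq k} : m(t\res i)=m\text{ for all }i\leq\lh(t)\}.
\]
If $t\in S$ and $\lh(t)<k$, then the set of $c$ with $t\conc c\in S$ is large. In particular every $t\in S$ extends to a member of $S$ of length $k$, and so $C(t)$ meets $A_m$ for every $t\in S$.

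We shall construct finite families $\sU_n$ of open sets, with $\sU_n$ covering $A_n$, so that every $\sF\subseteq\bigcup_n\sU_n$ of size at most $k$ has a {\em witness}, by which we mean a $t\in S$ with
\[
\lh(t)\leq|\sF|\qquad\text{and}\qquad C(t)\cap\bigcup\sF=\emptyset.
\]
Then $\bigcup_n\sU_n$ is an open cover of $X$ no $k$ members of which cover $A_m$, and this is the desired contradiction.

The empty sequence is a witness for the empty family. Suppose that the $\sU_i$ for $i<n$ have been constructed, and that every subfamily of $\bigcup_{i<n}\sU_i$ of size at most $k$ has a witness. Choose one for each subfamily of size less than $k$, and let $S_n$ be the finite set of these witnesses. For each finite $E\subseteq X$ and each $t\in S_n$, choose $c_{t,E}$ such that $t\conc c_{t,E}\in S$ and $\cl{c_{t,E}}\cap E=\emptyset$. Then
\[
W_E=X\setminus\bigcup_{t\in S_n}\cl{c_{t,E}}
\]
is an open set containing $E$.

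Finitely many of the powers $(W_E)^k$ cover $(A_n)^k$. Otherwise some ultrafilter on $X^k$ contains $(A_n)^k$ and none of the $(W_E)^k$. Since $A_n$ is $k$-small, every ultrafilter on $X$ containing $A_n$ converges. If $E$ consists of one limit of each of the $k$ projections of our ultrafilter, then $(W_E)^k$ belongs to it after all, which is absurd.

So let $\sW$ be a finite family of sets $W_E$ whose $k$th powers cover $(A_n)^k$. For $a\in A_n$ let $U_a=\bigcap\{W\in\sW : a\in W\}$, and let $\sU_n=\{U_a : a\in A_n\}$. This is a finite family of open sets covering $A_n$. Any $k$ points of $A_n$ lie in a single member of $\sW$, and hence so do the corresponding sets $U_a$.

Let $\sF\subseteq\bigcup_{i\leq n}\sU_i$ have size at most $k$, and let $\sF'=\sF\cap\bigcup_{i<n}\sU_i$. If $\sF'=\sF$, then $\sF$ already has a witness. Otherwise $\sF'$ has a witness $t\in S_n$, and $\bigcup(\sF\setminus\sF')\subseteq W_E$ for some $E$. Then $t\conc c_{t,E}$ is a witness for $\sF$. This completes the construction, and with it the bounded case.

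Now let $f$ be unbounded. Let $X$ be the set of finite subsets of $\omega_1$, with basic open sets
\[
O_F=\{a\in X : a\cap F=\emptyset\}\qquad(F\subseteq\omega_1\text{ finite}).
\]
Here $\up p=\{a : a\subseteq p\}$. So $X$ is $T_0$ and its $1$-small subsets are finite. As $X$ is uncountable, Lemma~\ref{lem:small} shows that \II{} has no winning Markov strategy in $\rbg$.

Given an open cover of $X$, choose finite sets $F_0,F_1,\dots$ so that $O_{F_i}$ is a neighborhood of the point $\bigcup_{j<i}F_j$ and is contained in a member of the cover. The $F_i$ are pairwise disjoint, so a set with fewer than $r$ elements belongs to one of $O_{F_0},\dots,O_{F_{r-1}}$. Thus $A_n=\{a\in X : |a|<f(n)\}$ is $f(n)$-small. These sets cover $X$ because $f$ is unbounded, and by Lemma~\ref{lem:small} player \II{} has a winning Markov strategy in $\krbg{f}$.
\end{proof}

The same space shows that Theorem~\ref{thm:menger} has no Markov analogue: it has the Rothberger property, and \II{} has a winning Markov strategy in the Menger game on it. No $T_1$ space could serve as the example in Theorem~\ref{thm:markov}, since the coloring argument above shows that a $k$-small subset of a $T_1$ space has at most $k$ points.

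\section{Open Questions} \label{sec:oq}

For the ordered games, the only use of choice left in our proof of Theorem~\ref{mt} is the use of $\dc$ in Lemma~\ref{lem:I}. We have not been able to remove it or to show that it is needed.

\begin{question}
Does $\zf$ prove that \I{} wins the ordered version of $\rmg$ on every space on which she wins $\rbg$?
\end{question}

Corollary~\ref{cor:dc} identifies the choice principle behind the equivalence of $\rbg$ and $\krbg{2}$. For the restricted Menger game with unordered selections, it shows only that $\acfin$ is sufficient and that $\actwo$ is necessary.

\begin{question}
Over $\zf+\dc$, does the equivalence of $\rbg$ and $\rmg$ on all spaces imply $\acfin$?
\end{question}

\end{document}
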